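\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[title]{appendix}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\maE}{\mathcal{E}}
\newcommand{\maG}{\mathcal{G}}
\newcommand{\maH}{\mathcal{H}}
\newcommand{\maP}{\mathcal{P}}
\newcommand{\maQ}{\mathcal{Q}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\TV}{\mathsf{TV}}
\newcommand{\Aut}{\mathsf{Aut}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ti}{\tilde}
\newcommand{\ER}{Erd\H{o}s--R\'enyi }

\title{Sample Complexity of Correlation Detection in\\ \ER Graphs: A Short Proof}
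\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Huang and Yang found the sharp number of vertices that must be sampled from each of two \ER graphs in order to detect a hidden correlation between them. We give a short proof of their theorem in its full parameter range. Because the samples are small, the lower bound needs only a crude exponential estimate for a fully observed model on few vertices. For weak signals this estimate comes from counting the fixed points of a permutation, and for strong signals from counting unlabeled graphs by their excess. The one result on random graphs that we quote is the limit theorem for the densest subgraph, which defines the threshold constant.
\end{abstract}

\tableofcontents

\section{Introduction}

Two networks may describe the same individuals under different labels. Graph alignment asks for the correspondence between the labels, and correlation detection asks whether there is a correspondence at all. Both questions are usually studied in the following model, which goes back to~\cite{PG11}. We write $\maG(n,p)$ for the law of the \ER graph with $n$ vertices and edge probability $p$, and $G(e)$ for the indicator that $e$ is an edge of $G$.

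\begin{definition}[Correlated \ER graphs]
Draw a uniform permutation $\pi^*$ of $[n]$. Given $\pi^*$, let the pairs $(\mathbf G_1(e),\mathbf G_2(\pi^*(e)))$, $e\in\binom{[n]}2$, be independent, each consisting of two $\mathrm{Bernoulli}(p)$ variables with correlation $\rho$. The law of $(\mathbf G_1,\mathbf G_2)$ is denoted by $\maG(n,p,\rho)$.
\end{definition}

The detection problem, as formulated in~\cite{BCL19}, has two hypotheses:
\begin{itemize}
\item $\maH_0$: the graphs $\mathbf G_1$ and $\mathbf G_2$ are independent with law $\maG(n,p)$;
\item $\maH_1$: the pair $(\mathbf G_1,\mathbf G_2)$ has law $\maG(n,p,\rho)$.
\end{itemize}

\subsection{Graph sampling}

In the setting of Huang and Yang~\cite{HY26}, a uniform set of $s\le n$ vertices is drawn from each graph, independently of everything else, and the statistician sees only the two induced subgraphs $G_1,G_2$. Their joint law is $\maQ$ under $\maH_0$ and $\maP$ under $\maH_1$. The best test has total error $1-\TV(\maP,\maQ)$, so the problem is to find the value of $s$ at which this distance passes from $0$ to $1$.

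\subsection{Main results}

Let $0<p\le\frac12$ and $0<\rho<1$. Write $p_{xy}$ for the probability that a correlated pair equals $(x,y)$, and put $\gamma\triangleq\rho(1-p)/p$, so that $p_{11}=p^2(1+\gamma)$. The mutual information of a correlated pair is
\[
I=p_{11}\log\frac{p_{11}}{p^2}+2p_{10}\log\frac{p_{10}}{p(1-p)}+p_{00}\log\frac{p_{00}}{(1-p)^2}.
\]
For a graph $H$, let $d(H)$ be the maximum of $|E(J)|/|V(J)|$ over its nonempty subgraphs $J$. The threshold is expressed through the following result of Anantharam and Salez~\cite[Theorems 1 and 3]{AS16}. We state it as in~\cite[Section 2.1]{DD23}, where strict monotonicity is proved.

\begin{fact}\label{fact:densest}
There is a continuous function $\varrho$ on $(0,\infty)$, equal to $1$ on $(0,1]$ and strictly increasing on $[1,\infty)$, such that for each fixed $\lambda>0$ and $H\sim\maG(N,\lambda/N)$, we have $d(H)\to\varrho(\lambda)$ in probability as $N\to\infty$.
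\end{fact}

By continuity and monotone coupling, the same limit holds for $\maG(N,p_N)$ whenever $Np_N\to\lambda$. Since $\varrho(\lambda)\ge\lambda/2$, the inverse $\varrho^{-1}$ is defined on $[1,\infty)$. Set
\[
\mathcal R\triangleq\Big\{b\le0,\ a-b<\frac12\Big\}\cup\Big\{0<b\le a,\ 2a-b<1\Big\},
\qquad
C_\varrho(b)\triangleq\begin{cases}2,&b\le0,\\ b\varrho^{-1}(b^{-1}),&b>0.\end{cases}
\]
Note that $b<1$ on $\mathcal R$. We prove the following theorem.

\begin{theorem}[Huang and Yang~{\cite[Theorem 1]{HY26}}]\label{thm:main}
Let $(a,b)\in\mathcal R$ and $\delta>0$ be constants, and suppose that $p=n^{-a+o(1)}$ and $\gamma=n^{b+o(1)}$. As $n\to\infty$,
\[
\TV(\maP,\maQ)=\begin{cases}
1-o(1)&\text{if } s^2\ge(C_\varrho(b)+\delta)\,n\log n/I,\\[1mm]
o(1)&\text{if } s^2\le(C_\varrho(b)-\delta)\,n\log n/I.
\end{cases}
\]
\end{theorem}

Most of the work in~\cite{HY26} goes into the lower bound, and this is the part we simplify. Its proof has three steps.
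\begin{itemize}
\item \emph{Reduction.} A truncated second moment is at most $\sum_k(s/n)^{2k}M_k$, where $M_k$ is a truncated second moment of the fully observed model on $k$ vertices. Near the threshold $s/n$ is polynomially small, so a factor $\ee^{O(k)}$ in $M_k$ costs nothing.
\item \emph{Weak signal, $b\le0$.} With this much room, only the number of fixed points of a permutation matters. This replaces the factorial moments of the cycle counts and the three classes of edge cycles in~\cite{HY26}.
\item \emph{Strong signal, $b>0$.} We bound $M_k$ by a sum over unlabeled sparse graphs, and estimate the sum by counting pseudoforests. The only property of the intersection graph that we use is its maximum density. The degree and cycle conditions, the FKG argument and the embedding counts of~\cite{DD23,HY26} are not needed.
\end{itemize}
For $b\le0$, all the large deviation estimates on edge variables, in both directions of the theorem, follow from one application of Jensen's inequality (Lemma~\ref{lem:moment}).

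\subsection{Related work}

\emph{Information-theoretic results.}
Under full observation, Wu, Xu and Yu~\cite{WXY23} found the sharp detection threshold for dense graphs. We use their decomposition of the second moment into edge orbits, including Lemma~\ref{lem:orbit}. We also use their observations that fixed points dominate in the dense case and that orbits lying inside the intersection graph dominate in the sparse case, which they treated by enumerating pseudoforests. Ding and Du~\cite{DD23} introduced the densest subgraph, both as a test and as a truncation, and obtained the sharp constant for polynomially sparse graphs. Their lower bound was adapted to unequal densities in~\cite{AH26}.

\emph{Sampled graphs.}
The decomposition of two partial matchings into paths and cycles is from~\cite{HSY24}. The core set, and the remark that the model is fully observed on it, are from~\cite{HY25}. Proposition~\ref{prop:reduction} turns these ideas into one inequality for truncated moments. Our two truncations and two tests are essentially those of~\cite{HY26}, with the additional conditions removed. We know of no proof of Theorem~\ref{thm:main} other than the one given there.

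\emph{Sums over unlabeled graphs.}
The closest precedent for Section~\ref{sec:strong} is the work of Feng~\cite{Feng25} on constant average degree. There the intersection graph is restricted to be a forest, and the orbit--stabilizer theorem turns the second moment into a sum over unlabeled forests. We apply that step to graphs of bounded density, and add the estimate by excess that recovers the constant $\varrho^{-1}(b^{-1})$. Sums over unlabeled graphs also appear in the low-degree bounds of~\cite{MWXY24,DDL23}.

\subsection{Notation}

We write $\Sym_k$ for the permutations of $[k]=\{1,\dots,k\}$, $(x)_k=x(x-1)\cdots(x-k+1)$, and $\ee$ for Euler's number. An injection $\phi$ acts on pairs by $\phi(uv)=\phi(u)\phi(v)$. The symbol $\sum_{[J]}$ denotes a sum over isomorphism classes of graphs, with isolated vertices allowed. Throughout, $n$ is sufficiently large.

\section{Information density and common vertices}\label{sec:setup}

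The likelihood ratio of a correlated pair against an independent pair is
\begin{equation}\label{eq:ell}
\ell(x,y)=1+\rho\,\frac{(x-p)(y-p)}{p(1-p)},\qquad x,y\in\{0,1\}.
\end{equation}
Its values are $1+\gamma$, $1-\rho$ and $1+\rho p/(1-p)$, so $0<\ell\le1+\gamma$. Averaging $\ell$ in either argument against $\mathrm{Bernoulli}(p)$ gives $1$. With independent $\mathrm{Bernoulli}(p)$ arguments, $\E[\ell^2]=1+\rho^2$ and $\E[\ell\log\ell]=I$. The next lemma is a comparison of $f$-divergences of the kind studied in~\cite{SV16}.

\begin{lemma}\label{lem:moment}
For every $t>-1$, we have $\E[\ell^{1+t}]\le1+t(1+t)(1+\gamma)^tI$.
\end{lemma}
\begin{proof}
Let $c=t(1+t)(1+\gamma)^t$ and $g(x)=cx\log x-x^{1+t}$. On $(0,1+\gamma]$,
\[
xg''(x)=t(1+t)\big[(1+\gamma)^t-x^t\big]\ge0 .
\]
Since $\E[\ell]=1$, Jensen's inequality gives $cI-\E[\ell^{1+t}]\ge g(1)=-1$.
\end{proof}

We also need the size of $I$, which is computed in Appendix~\ref{app:I}.

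\begin{lemma}\label{lem:I}
If $b\le0$, then $I=n^{o(1)}\rho^2=n^{-2(a-b)+o(1)}$. If $b>0$, then $I=(b+o(1))p_{11}\log n=n^{-(2a-b)+o(1)}$.
\end{lemma}

Relabel the two original graphs so that both samples have vertex set $[s]$. The permutation $\pi^*$ is still uniform. For $V\subseteq[s]$ and a map $\phi$ sending $V$ injectively into $[s]$, define
\[
L_\phi(V)\triangleq\prod_{e\in\binom V2}\ell\big(G_1(e),G_2(\phi(e))\big),
\]
and let $H_\phi(V)$ be the \emph{intersection graph} on $V$, whose edges are the pairs $e$ with $G_1(e)=G_2(\phi(e))=1$. Always $\E_\maQ[L_\phi(V)]=1$.

Let $\maP_\pi$ be the law of $(G_1,G_2)$ given $\pi^*=\pi$, and let $\sfS_\pi\triangleq[s]\cap\pi^{-1}([s])$ be the set of common vertices. The density of $\maP_\pi$ with respect to $\maQ$ is $L_\pi(\sfS_\pi)$. If $V\subseteq\sfS_\pi$ and $|V|=k$, then under $\maP_\pi$ we have $H_\pi(V)\sim\maG(k,p_{11})$, and Lemma~\ref{lem:moment} gives
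\begin{equation}\label{eq:mgf}
\E_{\maP_\pi}\big[L_\pi(V)^t\big]\le\exp\Big(\tbinom k2\,t(1+t)(1+\gamma)^tI\Big),\qquad t>-1.
\end{equation}

We now fix the parameters. In what follows the sign $+$ refers to the upper bound in Theorem~\ref{thm:main}, and the sign $-$ to the lower bound, for which we may assume $\delta<C_\varrho(b)$. By Lemma~\ref{lem:I} and the definition of $\mathcal R$, we have $\log n/I=o(n)$. Also $\log n/I\to\infty$, since $I\le\log2$. Sampled vertices can be discarded, so $\TV(\maP,\maQ)$ is nondecreasing in $s$. We may therefore take $s$ to be the extreme integer allowed by the hypothesis, and define $r$ as follows:
\[
\frac{s^2}n=\big(C_\varrho(b)\pm\delta+o(1)\big)\frac{\log n}I,
\qquad
r\triangleq\Big\lfloor\big(C_\varrho(b)\pm\tfrac\delta2\big)\frac{\log n}I\Big\rfloor .
\]
Then $r\to\infty$, $r=o(s)$ and $s=o(n)$. The variable $|\sfS_{\pi^*}|$ is hypergeometric, with mean $s^2/n$ and variance at most $s^2/n$. By Chebyshev's inequality,
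\begin{align}
\text{for the lower bound:}\quad& s^2\le nr,&&\hspace{-12mm}\text{and }|\sfS_{\pi^*}|\le r\text{ with probability }1-o(1);\label{eq:lower-r}\\
\text{for the upper bound:}\quad& s^2\le2nr,&&\hspace{-12mm}\text{and }|\sfS_{\pi^*}|\ge r\text{ with probability }1-o(1).\label{eq:upper-r}
\end{align}
Finally, Lemma~\ref{lem:I} and Fact~\ref{fact:densest} give
\begin{align}
\text{for }b\le0:\quad& r\rho^2=n^{o(1)},\qquad\log(1+\gamma)=o(\log n);\label{eq:weak}\\
\text{for }b>0:\quad& rp_{11}\to\lambda_\pm\triangleq\varrho^{-1}(b^{-1})\pm\frac\delta{2b},\qquad\varrho(\lambda_-)<b^{-1}<\varrho(\lambda_+).\label{eq:strong}
\end{align}

\section{Information-theoretic lower bounds}\label{sec:lower}

\subsection{Reduction to the fully observed model}

\begin{definition}[Truncation]
A \emph{truncation} is a property of pairs of graphs on a common vertex set that is preserved when both graphs are relabeled in the same way or restricted to the same vertex subset. It holds by convention on the empty set. We write $\maE_\phi(V)$ for the event that the aligned pair $\big(G_1(e),G_2(\phi(e))\big)_{e\in\binom V2}$ has the property.
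\end{definition}

Given a truncation, define for $k\le r$ and $\sigma\in\Sym_k$
\[
W(\sigma)\triangleq\E_\maQ\big[L_\id([k])\,L_\sigma([k])\,\one_{\maE_\id([k])}\big],
\qquad
M_k\triangleq\frac1{k!}\sum_{\sigma\in\Sym_k}W(\sigma).
\]
These quantities involve only two fully observed graphs on $k$ vertices, and $M_0=1$.

\begin{proposition}\label{prop:reduction}
Assume~\eqref{eq:lower-r}. Then $\TV(\maP,\maQ)=o(1)$ if some truncation satisfies both of the following:
\begin{enumerate}
\item[\textup{(i)}] $\maP_\pi(\maE_\pi(\sfS_\pi))=1-o(1)$, uniformly over $\pi$ with $|\sfS_\pi|\le r$;
\item[\textup{(ii)}] there is $K=K(n)=o(n/r)$ such that $M_k\le K^k$ for all $1\le k\le r$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\pi,\ti\pi$ be independent and uniform in $\Sym_n$. Put
\[
Z_\pi=L_\pi(\sfS_\pi)\,\one_{\maE_\pi(\sfS_\pi)}\,\one_{\{|\sfS_\pi|\le r\}},\qquad
Z=\E_\pi[Z_\pi],\qquad L=\E_\pi[L_\pi(\sfS_\pi)]=\frac{\mathrm d\maP}{\mathrm d\maQ}.
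\]
Then $0\le Z\le L$, and $\E_\maQ[Z]=1-\alpha$ with $\alpha=o(1)$ by~(i) and~\eqref{eq:lower-r}. Therefore
\[
2\TV(\maP,\maQ)\le\alpha+\E_\maQ|Z-1|\le\alpha+\big(\E_\maQ[ZL]-1+2\alpha\big)^{1/2},
\]
and it remains to show that $\E_\maQ[ZL]\le1+o(1)$.

Fix $\pi$ and $\ti\pi$. Their \emph{core set} $U$ is the union of all $V\subseteq[s]$ with $\pi(V)=\ti\pi(V)\subseteq[s]$. It has this property itself, so $\sigma=\pi^{-1}\ti\pi$ permutes $U$. We claim that, after identifying $U$ with $[|U|]$,
\begin{equation}\label{eq:core}
\E_\maQ\big[Z_\pi L_{\ti\pi}(\sfS_{\ti\pi})\big]\le\one_{\{|U|\le r\}}W(\sigma).
\end{equation}
Regard the variables $G_1(e)$ and $G_2(e)$ as nodes, and each factor $\ell$ of $L_\pi(\sfS_\pi)L_{\ti\pi}(\sfS_{\ti\pi})$ as a link between its two arguments. A node meets at most one link from $\pi$ and at most one from $\ti\pi$. Each node of $L_\pi(U)L_{\ti\pi}(U)$ already meets two links of that product, so the remaining links avoid these nodes.

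The remaining links also contain no cycle, not even a double link. Indeed, a cycle alternates between $\pi$ and $\ti\pi$, so both maps send the pairs indexing its $G_1$-nodes onto the pairs indexing its $G_2$-nodes. The endpoints of the former pairs thus form a set $V$ with $\pi(V)=\ti\pi(V)\subseteq[s]$, and $V\subseteq U$.

Now $Z_\pi$ vanishes unless $|U|\le r$, and $\one_{\maE_\pi(\sfS_\pi)}\le\one_{\maE_\pi(U)}$. The last indicator depends only on the nodes of $L_\pi(U)$. We can thus average out the remaining links one leaf at a time, and each contributes a factor $1$. Relabeling $G_2$ by $\pi$ gives~\eqref{eq:core}.

For a given $k$-set $U\subseteq[s]$ and a given permutation $\sigma$ of $U$, the probability that $\pi(U)\subseteq[s]$ and $\ti\pi=\pi\sigma$ on $U$ is $(s)_k/(n)_k^2$. Summing~\eqref{eq:core} over $U$ and $\sigma$, and using $(s/n)^2\le r/n$, we obtain
\[
\E_\maQ[ZL]\le\sum_{k=0}^r\binom sk\frac{(s)_k}{(n)_k^2}\,k!\,M_k
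\le\sum_{k=0}^r\Big(\frac sn\Big)^{2k}M_k
\le\sum_{k\ge0}\Big(\frac{rK}n\Big)^k=1+o(1).\qedhere
\]
\end{proof}

To estimate $W(\sigma)$, split $\binom{[k]}2$ into the orbits $C$ of $\sigma$ and set
\[
L_C\triangleq\prod_{e\in C}\ell\big(G_1(e),G_2(e)\big)\,\ell\big(G_1(e),G_2(\sigma(e))\big).
\]
Then $L_\id([k])L_\sigma([k])=\prod_CL_C$. The factor $L_C$ depends only on the $2|C|$ variables indexed by $C$, so the factors are independent under $\maQ$. Their means are known from~\cite{WXY23}, and Appendix~\ref{app:orbit} gives a proof.

\begin{lemma}\label{lem:orbit}
For every orbit $C$, we have $\E_\maQ[L_C]=1+\rho^{2|C|}$.
\end{lemma}

\subsection{Weak signal: lower bound via fixed points}

\begin{proposition}\label{prop:lower-weak}
If $b\le0$ and $s^2\le(2-\delta)n\log n/I$, then $\TV(\maP,\maQ)=o(1)$.
\end{proposition}

\begin{proof}
Let $\epsilon=\delta/12$, so that $rI/2\le(1-3\epsilon)\log n$, and let $T=n^{1-\epsilon}$. We apply Proposition~\ref{prop:reduction} with
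\[
\maE_\phi(V)=\big\{L_\phi(V')\le T^{|V'|}\text{ for all }V'\subseteq V\big\}.
\]

\emph{Condition (i).} Let $B=1+\log(1+\gamma)$ and $\kappa=\epsilon\log n/B$. By~\eqref{eq:weak}, $\kappa\to\infty$. For $V\subseteq\sfS_\pi$ of size $1\le k\le r$, define $t>0$ by $\ee^{tB}=(1+\epsilon)r/k$. Since $(1+t)(1+\gamma)^t\le\ee^{tB}$, the bound~\eqref{eq:mgf} gives
\[
\E_{\maP_\pi}\big[L_\pi(V)^t\big]\le\exp\big(tk(1+\epsilon)rI/2\big)\le n^{(1-2\epsilon)tk}.
\]
By Markov's inequality, $\maP_\pi(L_\pi(V)>T^k)\le n^{-\epsilon tk}=((1+\epsilon)r/k)^{-\kappa k}$. There are at most $(\ee r/k)^k$ such sets $V$. As $\kappa\ge1$, the union bound shows that $\maE_\pi(\sfS_\pi)$ fails with probability at most $\sum_{k\ge1}(\ee(1+\epsilon)^{-\kappa})^k=o(1)$.

\emph{Condition (ii).} The truncation gives $W(\sigma)\le T^k\,\E_\maQ[L_\sigma([k])]=T^k$. If $a=b$, then $r=n^{o(1)}$ by Lemma~\ref{lem:I}, and we can take $K=T$.

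Otherwise $a>b$, so $\rho$ is polynomially small and $r\rho^4\le1$ by~\eqref{eq:weak}. When $k\rho^2\le1$, Lemma~\ref{lem:orbit} gives $M_k\le(1+\rho^2)^{k^2/2}\le\ee^k$. When $k\rho^2>1$, let $F$ be the set of fixed points of $\sigma$, and keep only the constraint $L_\id(F)\le T^{|F|}$. The orbits inside $\binom F2$ have product $L_\id(F)^2$, whose truncated mean is at most $T^{|F|}$. Among the other orbits, those of length one come from the $2$-cycles of $\sigma$, so there are at most $k/2$ of them. There are at most $k^2/4$ longer orbits. By Lemma~\ref{lem:orbit},
\[
W(\sigma)\le T^{|F|}\exp\big(\rho^2k/2+\rho^4k^2/4\big)\le\ee^k\,T^{|F|}.
\]
The sum of $T^{|F|}$ over all maps from $[k]$ to itself is $(T+k-1)^k$. Hence
\[
M_k\le\ee^k\,\frac{(T+k)^k}{k!}\le\Big(\ee^2\Big(1+\frac Tk\Big)\Big)^k\le\big(\ee^2(1+T\rho^2)\big)^k.
\]
Thus $K=\ee^2(1+T\rho^2)$ works for all $k\le r$, and $rK/n=\ee^2(r/n+n^{-\epsilon}r\rho^2)=o(1)$ by~\eqref{eq:weak}.
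\end{proof}

\subsection{Strong signal: lower bound via unlabeled graphs}\label{sec:strong}

Define the \emph{excess} of a graph $J$ by
\[
x(J)\triangleq\sum_{J'}\max\big\{|E(J')|-|V(J')|,\,0\big\},
\]
where $J'$ runs over the connected components of $J$. The next lemma says that, up to an exponential factor, each unit of excess multiplies the number of unlabeled graphs by at most $k$. Its elementary proof is in Appendix~\ref{app:count}.

\begin{lemma}\label{lem:count}
For every $k\ge1$, we have $\sum_{[J]:\,|V(J)|=k}k^{-x(J)}\le14^k$.
\end{lemma}

\begin{proposition}\label{prop:lower-strong}
If $b>0$ and $s^2\le(b\varrho^{-1}(b^{-1})-\delta)n\log n/I$, then $\TV(\maP,\maQ)=o(1)$.
\end{proposition}

\begin{proof}
By~\eqref{eq:strong} we can fix $\xi$ with $\varrho(\lambda_-)<\xi<b^{-1}$. We apply Proposition~\ref{prop:reduction} with
\[
\maE_\phi(V)=\big\{d(H_\phi(V))\le\xi\big\}.
\]

\emph{Condition (i).} If $|\sfS_\pi|\le r$, then $H_\pi(\sfS_\pi)$ is distributed as an induced subgraph of $\maG(r,p_{11})$. The condition follows from Fact~\ref{fact:densest}, since $rp_{11}\to\lambda_-$.

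\emph{Condition (ii).} Let $\beta=p^2(1+\gamma)^2=(p+\rho(1-p))^2$. Then $\rho^2\le\beta\le1$, and
\[
r\beta=rp_{11}(1+\gamma)=n^{b+o(1)}\ge1.
\]
Call an orbit $C$ of $\sigma\in\Sym_k$ \emph{full} if $G_1(e)=G_2(e)=1$ for all $e\in C$. This has probability $p^{2|C|}$ under $\maQ$, and it forces $L_C=(1+\gamma)^{2|C|}$. By Lemma~\ref{lem:orbit},
\[
\E_\maQ\big[L_C\one_{\{C\text{ is full}\}}\big]=\beta^{|C|},\qquad
\E_\maQ\big[L_C\one_{\{C\text{ is not full}\}}\big]=1+\rho^{2|C|}-\beta^{|C|}\le1 .
\]
Let $J$ be the graph on $[k]$ whose edge set is the union of the full orbits. It is invariant under $\sigma$ and is contained in $H_\id([k])$, so $d(J)\le\xi$ on $\maE_\id([k])$. Summing over the possible values of $J$ and using the independence of the orbits, we get
\[
W(\sigma)\le\sum_{J:\ d(J)\le\xi,\ \sigma\in\Aut(J)}\beta^{|E(J)|}.
\]
Now average over $\sigma$. The isomorphism class of $J$ contains $k!/|\Aut(J)|$ graphs on $[k]$, so
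\begin{equation}\label{eq:burnside}
M_k\le\sum_{J:\ d(J)\le\xi}\frac{|\Aut(J)|}{k!}\,\beta^{|E(J)|}
=\sum_{[J]:\ |V(J)|=k,\ d(J)\le\xi}\beta^{|E(J)|}.
\end{equation}

Put $D=\max\{1,(r\beta)^\xi/r\}$, and consider a component of such a graph $J$ with $v$ vertices and $m$ edges. If it is a tree, then $\beta^m\le1\le D^v$. If not, then $v\le m\le\xi v$, and
\[
\beta^m=\frac{(r\beta)^m}{r^v}\,r^{-(m-v)}\le D^v\,r^{-(m-v)}.
\]
Multiplying over the components gives $\beta^{|E(J)|}\le D^kr^{-x(J)}\le D^kk^{-x(J)}$. By~\eqref{eq:burnside} and Lemma~\ref{lem:count}, $M_k\le(14D)^k$. We can take $K=14D$, because $b\xi<1$ and
\[
\frac{rD}n=\max\Big\{\frac rn,\ n^{b\xi-1+o(1)}\Big\}=o(1).\qedhere
\]
\end{proof}

\section{Information-theoretic upper bounds}

Both tests scan over partial matchings, as in~\cite{HY26}. A \emph{matching of size $k$} is an injection $\phi:V\to[s]$ with $V\subseteq[s]$ and $|V|=k$. By~\eqref{eq:upper-r}, the number of such matchings is
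\begin{equation}\label{eq:matchings}
\binom sk^2k!\le\frac{s^{2k}}{k!}\le\Big(\frac{2\ee nr}k\Big)^k .
\end{equation}
Again by~\eqref{eq:upper-r}, it is enough to bound the Type II error under $\maP_\pi$, uniformly over $\pi$ with $|\sfS_\pi|\ge r$. For such a $\pi$, let $V_\pi$ consist of the $r$ smallest elements of $\sfS_\pi$.

\subsection{Weak signal: detection via the likelihood statistic}

\begin{proposition}\label{prop:upper-weak}
If $b\le0$ and $s^2\ge(2+\delta)n\log n/I$, then $\TV(\maP,\maQ)=1-o(1)$.
\end{proposition}

\begin{proof}
Reject $\maH_0$ if $L_\phi(V)\ge(6n)^r$ for some matching of size $r$. By Markov's inequality and~\eqref{eq:matchings}, the Type I error is at most $(2\ee/6)^r=o(1)$.

For the Type II error, use~\eqref{eq:mgf} with $t=-1/\log n$. We have $(1+t)(1+\gamma)^t\to1$ by~\eqref{eq:weak}, and $\binom r2I=(1+\delta/4+o(1))\,r\log n$. Therefore
\[
\maP_\pi\big(L_\pi(V_\pi)<(6n)^r\big)\le(6n)^{-tr}\,\E_{\maP_\pi}\big[L_\pi(V_\pi)^t\big]
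\le\exp\big(-(\delta/4+o(1))r\big)=o(1).\qedhere
\]
\end{proof}

\subsection{Strong signal: detection via the densest subgraph}

\begin{proposition}\label{prop:upper-strong}
If $b>0$ and $s^2\ge(b\varrho^{-1}(b^{-1})+\delta)n\log n/I$, then $\TV(\maP,\maQ)=1-o(1)$.
\end{proposition}

\begin{proof}
By~\eqref{eq:strong} we can fix $\xi$ with $1<b^{-1}<\xi<\varrho(\lambda_+)$. Reject $\maH_0$ if, for some matching of size $1\le k\le r$, the graph $H_\phi(V)$ has at least $\xi k$ edges. Under $\maP_\pi$ we have $H_\pi(V_\pi)\sim\maG(r,p_{11})$, so the Type II error is $o(1)$ by Fact~\ref{fact:densest}.

Under $\maQ$, the number of edges of $H_\phi(V)$ is $\Bin(\binom k2,p^2)$. The Chernoff bound $\mathbb P[\Bin(N,q)\ge y]\le(\ee Nq/y)^y$ shows that it reaches $\xi k$ with probability at most $(2kp^2)^{\xi k}$. By~\eqref{eq:matchings} and $\xi>1$, the Type I error is at most
\[
\sum_{k=1}^r\Big(\frac{2\ee nr}k\,(2kp^2)^\xi\Big)^k\le\sum_{k\ge1}\big(2\ee n\,(2rp^2)^\xi\big)^k .
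\]
This is $o(1)$, because $rp^2=rp_{11}/(1+\gamma)=n^{-b+o(1)}$ and $b\xi>1$.
\end{proof}

Propositions~\ref{prop:lower-weak}--\ref{prop:upper-strong} together prove Theorem~\ref{thm:main}.

\section{Discussion}

\emph{The role of sampling.}
Each vertex of the core set carries a weight $(s/n)^2$, and this weight absorbs the constants $\ee^2$ and $14$ in our bounds on $M_k$. The definition of $\mathcal R$ guarantees that $s=o(n)$ at the threshold. When $s$ is of order $n$, as under full observation, these constants matter and the finer estimates of~\cite{WXY23,DD23,Feng25} are of a different nature from ours.

\emph{Why maximum density is enough.}
In~\cite{DD23,HY26} the second moment is bounded by counting subgraphs of a given intersection graph, and that count requires control of degrees and short cycles. In~\eqref{eq:burnside} the intersection graph has been averaged out, and each isomorphism class appears exactly once. High degrees and large automorphism groups then have no effect. The sum is governed by $(r\beta)^\xi/n$, and the Type I error in Proposition~\ref{prop:upper-strong} by $n(rp^2)^\xi$. Up to constants these two quantities are reciprocal, so the bounds meet at $\xi=b^{-1}$.

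\begin{appendices}

\section{Proof of Lemmas}

\subsection{Proof of Lemma~\ref{lem:I}}\label{app:I}

Suppose $b\le0$. From $\log\ell\le\ell-1$ and from Lemma~\ref{lem:moment} with $t=1$,
\[
I\le\rho^2\le2(1+\gamma)I .
\]
The claim follows, since $1+\gamma=n^{o(1)}$ and $\rho=\gamma p/(1-p)=n^{b-a+o(1)}$.

Suppose $b>0$. We have
\[
I-p_{11}\log(1+\gamma)=2p(1-p)(1-\rho)\log(1-\rho)+p_{00}\log\Big(1+\frac{\rho p}{1-p}\Big).
\]
The first term on the right lies in $[-2\rho p,0]$ and the second in $[0,2\rho p]$. As $\rho p\le p_{11}$, we get $I=p_{11}(\log(1+\gamma)+O(1))$. Finally, $p_{11}=p^2(1+\gamma)=n^{b-2a+o(1)}$.\qed

\subsection{Proof of Lemma~\ref{lem:orbit}}\label{app:orbit}

Pick $e\in C$, and let $z_1,\dots,z_{2|C|}$ be the variables $G_2(e),G_1(e),G_2(\sigma(e)),G_1(\sigma(e)),\dots$, standardized to have mean $0$ and variance $1$. They are independent under $\maQ$. By~\eqref{eq:ell}, $L_C=\prod_{i}(1+\rho z_iz_{i+1})$, with indices taken modulo $2|C|$. In the expansion of this product, every term other than $1$ and $\rho^{2|C|}\prod_iz_i^2$ contains some $z_i$ to the first power, and so has mean zero.\qed

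\subsection{Proof of Lemma~\ref{lem:count}}\label{app:count}

A \emph{pseudoforest} is a graph with at most one cycle in each component. Every pseudoforest arises from a rooted forest by marking some vertices and joining each marked vertex to the root of its tree. Depth-first search encodes a rooted forest on $k$ vertices by a string of $2k$ parentheses, and there are at most $2^k$ ways to mark it. Hence there are at most $8^k$ unlabeled pseudoforests on $k$ vertices. Fix a copy of each on $[k]$.

In each component of a graph $J$ on $k$ vertices, keep a spanning tree and, if there is one, a further edge. This leaves a pseudoforest and removes exactly $x(J)$ edges. So $J$ is isomorphic to one of the fixed copies with $x(J)$ edges added, and
\[
\sum_{[J]:\,|V(J)|=k}k^{-x(J)}\le8^k\sum_{x\ge0}\binom{\binom k2}{x}k^{-x}
=8^k\Big(1+\frac1k\Big)^{\binom k2}\le\big(8\sqrt\ee\big)^k\le14^k.
\]
This proves the lemma.\qed

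\end{appendices}

\end{document}
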